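# The telescope conjecture for Calabi–Yau algebras of dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the telescope conjecture for the derived category of every finitely generated complex Calabi–Yau algebra of dimension two with no rigid finite-dimensional simple module. We also prove it for the group rings of closed orientable surfaces over all commutative noetherian rings. No compatibility with a tensor product is assumed.

**Key Words.** Telescope conjecture, Calabi–Yau algebras, surface groups, preprojective algebras.

**Mathematics Subject Classification 2020.** Primary: 16E35, 18G80. Secondary: 16E65, 16G20, 16S34.

## 1. Introduction

A localizing subcategory $\mathcal S$ of a compactly generated triangulated category $\mathcal T$ is *smashing* if the quotient functor $\mathcal T\to\mathcal T/\mathcal S$ has a right adjoint that preserves coproducts. Any set of compact objects generates a smashing subcategory. The question is whether there are others.

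**Conjecture 1.1 (Telescope conjecture for $\mathcal T$).** Every smashing subcategory of $\mathcal T$ is generated by compact objects of $\mathcal T$.

This is false for some commutative rings [Ke] and for spectra [BHLS], so the problem is to find out where it holds. For the derived category $\mathrm D(A)$ of a ring there are two basic positive results. Neeman [N1] treated commutative noetherian rings, and Krause and Šťovíček [KS] treated hereditary rings.

Most later work on derived categories stays near one of these two cases. Antieau's étale local-global principle [A] extends the first to Azumaya algebras and to classifying stacks of many finite groups. Hall and Rydh [HR] extend it to many algebraic stacks. Non-noetherian commutative rings are studied in [BS, H], and quiver representations over commutative rings in [AS, S, HS]. The commutative method needs a large center. The hereditary method needs every complex to be the sum of its cohomology modules, and [KS] gives counterexamples already in global dimension two.

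This paper gives a method that works in dimension two and needs no center. An algebra $A$ over a field $k$ is *2-Calabi–Yau* [G] if it is perfect as a bimodule and
$$\operatorname{RHom}_{A^e}(A,A^e)\simeq A[-2].$$
A module $S$ is *rigid* if $\operatorname{Ext}^1_A(S,S)=0$.

**Theorem 1.2.** *Let $A$ be a finitely generated 2-Calabi–Yau algebra over an algebraically closed field of characteristic zero. If no finite-dimensional simple $A$-module is rigid, then the telescope conjecture holds for $\mathrm D(A)$.*

The proof uses a formal automorphism of $A$ that moves every finite-dimensional module. We call this a *displacement*. Theorem 6.1 gives the conclusion over any field once a displacement exists. We obtain the telescope conjecture for the following rings.

1. The group ring $R[\pi]$, where $\pi$ is the fundamental group of a closed orientable surface and $R$ is any commutative noetherian ring. This includes $\mathbb Z[\pi]$, and twisted group rings are allowed.
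2. The complex deformed preprojective algebra $\Pi^\lambda(Q)$ of a connected non-Dynkin quiver, when $\lambda$ is orthogonal to no real root. This includes the preprojective algebra of a connected quiver with a loop at every vertex.
3. The group algebra, in characteristic zero, of a cocompact Fuchsian group of positive genus.

These rings are usually far from the known cases. For example, in genus at least two, $\mathbb C[\pi]$ is neither noetherian nor hereditary. Its center is $\mathbb C$, and its representation theory is wild.

The proof also describes the subcategories that occur.

**Theorem 1.3.** *Let $A$ be as in Theorem 1.2. Every thick subcategory of $\operatorname{Perf}(A)$ is closed under the truncations of some bounded t-structure, obtained from the standard one by tilting at a set of finite-dimensional simple modules.*

The tilt cannot be omitted (Example 7.4). We do not settle the case of algebras with rigid simple modules, or that of projective Calabi–Yau surfaces.

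Several ingredients have antecedents. The survival of $\operatorname{Ext}^1$ in a three-column spectral sequence is a standard tool on surfaces [IU, Pir]. Splitting a complex by passing to a Koszul-type object appears in [CI]. Factorization through compact objects is the basis of Krause's approach to smashing subcategories [Kr]. Proposition 2.4 is modeled on the chain condition for bound modules over hereditary rings, and the word "bound" is Cohn's.

Section 2 proves a vanishing theorem for $\operatorname{Ext}^2$ and deduces a chain condition. Section 3 constructs displacements. Section 4 removes the projective part of a smashing subcategory, and Section 5 constructs the t-structure. Section 6 proves the main theorem. Section 7 treats surface groups over noetherian rings and schemes.

## 2. Modules over Calabi–Yau algebras

In Sections 2–6, $A$ is a 2-Calabi–Yau algebra over a field $k$, with algebra generators $x_1,\dots,x_r$. Modules are left modules unless stated otherwise. Every result has a version for right modules.

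We call a module *finite* if it is finite-dimensional over $k$. "No finite submodule" means no nonzero one, and likewise for quotients. Write $M_f$ for the sum of the finite submodules of $M$, and call $M$ *locally finite* if $M=M_f$. Write $M^*$ for the $k$-linear dual.

Van den Bergh duality [V] gives natural isomorphisms
$$\operatorname{Ext}^i(M,N)\cong HH_{2-i}(A,\operatorname{Hom}_k(M,N)),\qquad \operatorname{Tor}_i(C,N)\cong HH^{2-i}(A,N\otimes_k C).$$
We use three consequences of the Calabi–Yau condition.

**(CY1)** The global dimension of $A$ is at most two, and finite modules are perfect. Hence locally finite modules are closed under extensions.

**(CY2)** For $V$ finite, $\operatorname{Ext}^i(V,N)\cong\operatorname{Tor}_{2-i}(V^*,N)$, and the dual of this space is $\operatorname{Ext}^{2-i}(N,V)$. Hence injective modules have no finite quotient. Also $\operatorname{Hom}(T,F)=\operatorname{Ext}^1(T,F)=0$ for $F$ flat and $T$ finite. By Eklof's lemma, this extends to locally finite $T$.

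**(CY3)** We have $\operatorname{Tor}_2(C,N)=\operatorname{Tor}_2(C_f,N_f)$. Indeed, if a central element $\sum n_j\otimes c_j$ is written with as few terms as possible, then the $n_j$ span a submodule, and so do the $c_j$. In particular, $N_f=0$ implies that $N$ has flat dimension at most one.

The counterpart of (CY3) for $\operatorname{Ext}$ takes more work.

**Proposition 2.1.** *A module $N$ with no finite quotient has injective dimension at most one.*

*Proof.* By Baer's criterion it suffices to prove $\operatorname{Ext}^2(Q,N)=0$ for cyclic $Q$. Such a $Q$ has countable dimension. Given a $k$-linear map $\theta\colon Q\to N$, it is enough to find $k$-linear maps $\phi_i\colon Q\to N$ with
$$\theta=\sum_i(x_i\phi_i-\phi_ix_i).\tag{1}$$

For a finite-dimensional subspace $U\subseteq Q$, put $U_i=U+x_iU$ and $\partial U=\sum_i\dim U_i/U$. Call $U$ *tight* if $\partial U'\ge\partial U$ for every finite-dimensional $U'\supseteq U$. Every finite-dimensional subspace lies in a tight one: minimize $\partial$ over the finite-dimensional subspaces containing it. So $Q$ is the union of a chain of tight subspaces starting at $0$.

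A *solution on $U$* is a family of maps $\phi_i\colon U_i\to N$ satisfying (1) on $U$. It suffices to show that a solution on a tight $U$ extends to any finite-dimensional $U'\supseteq U$. Extend the $\phi_i$ arbitrarily. The resulting error can be corrected if the map
$$\bigoplus_i\operatorname{Hom}_k(U'_i/U_i,N)\to\operatorname{Hom}_k(U'/U,N),\qquad(\psi_i)\mapsto\sum_i(x_i\psi_i-\psi_ix_i)$$
is surjective.

Suppose it is not. Then its image is killed by a nonzero functional $\sum_j\lambda_j\otimes u_j$. We may take the $\lambda_j\in N^*$ independent and the $u_j\in U'$ independent modulo $U$. For each $i$ we have
$$\sum_j\lambda_jx_i\otimes u_j=\sum_j\lambda_j\otimes x_iu_j\quad\text{in }N^*\otimes_k U'_i/U_i.\tag{2}$$

Let $U''$ be spanned by $U$ and the $u_j$. By (2), each $x_iu_j$ lies in $U''+U_i$. Therefore
$$\dim U''_i/U''=\dim U_i/(U_i\cap U'')\le\dim U_i/U.$$
Tightness forces $U_i\cap U''=U$ for all $i$. Thus the $u_j$ are independent modulo $U_i$, and (2) shows that each $\lambda_jx_i$ lies in the span of the $\lambda$'s. This span is a finite submodule of $N^*$. It gives a finite quotient of $N$, a contradiction. ∎

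We need some finiteness properties. For connected graded regular algebras of dimension two, graded coherence is due to Piontkovski [Pio].

**Lemma 2.2.** *The algebra $A$ is coherent, so finitely presented modules are perfect. If $M$ is finitely presented, then $\operatorname{Ext}^2(M,A)$ and $M_f$ are finite.*

*Proof.* Choose an exact sequence $0\to P\to A^a\to A^b\to M\to0$. Then $P$ is projective. Suppose that it is not finitely generated. By Kaplansky's theorem, it is the union of a countable chain of proper submodules $P_n$.

Let $E_n$ be the injective hull of $P/P_n$. The module $\bigoplus E_n$ has no finite quotient. By Proposition 2.1, the natural map $P\to\bigoplus E_n$ extends to $A^a$. It therefore has only finitely many nonzero components, which is false. This proves coherence.

Put $C=\operatorname{Ext}^2(M,A)$. There is a natural isomorphism $\operatorname{Hom}(C,-)\cong\operatorname{Tor}_2(-,M)$. By (CY3), the identity of $C$ factors through $C_f$. As $C$ is finitely generated, it is finite. For each finite $V\subseteq M$, the module $C$ surjects onto $\operatorname{Ext}^2(V,A)\cong V^*$. Hence $M_f$ is finite. ∎

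**Lemma 2.3.** *If $E$ is injective and $E_f=0$, there is an exact sequence $0\to N\to F\to E\to0$ in which $N$ and $F$ are flat and $N$ has no finite quotient.*

*Proof.* Let $\mathfrak b$ be a two-sided ideal of finite codimension, with generators $b_1,\dots,b_n$ as a right ideal. The map $A\to A^n$, $a\mapsto(ab_i)$, has image in $\mathfrak bA^n$. It is injective, because $A$ has no finite right submodule. Iterating it gives a flat module
$$F_{\mathfrak b}=\operatorname{colim}(A\to A^n\to A^{n^2}\to\cdots)$$
which contains $A$ and satisfies $\mathfrak bF_{\mathfrak b}=F_{\mathfrak b}$.

Put $F_0=\operatorname{colim}_{\mathfrak b}\prod_{\mathfrak b'\subseteq\mathfrak b}F_{\mathfrak b'}$, where all ideals have finite codimension and the transition maps are projections. This module contains $A$ and is flat by coherence. Since each $\mathfrak b$ is finitely generated, $\mathfrak bF_0=F_0$. So $F_0$ has no finite quotient.

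Every map $A\to E$ extends to $F_0$. Hence some direct sum $F$ of copies of $F_0$ surjects onto $E$. The kernel $N$ is flat by (CY3). For $V$ finite, $\operatorname{Tor}_1(V^*,E)=\operatorname{Ext}^1(V,E)=0$. Thus $V^*\otimes_AN\subseteq V^*\otimes_AF=0$, so $\operatorname{Hom}(N,V)=0$. ∎

Call a module *bound* if it has no nonzero map to a flat module. Bound modules are closed under sums, quotients and extensions. By (CY2), they include the locally finite modules, and a submodule of a bound module with locally finite quotient is bound.

Call a module *almost finitely generated* if it has a finitely generated submodule with locally finite quotient.

**Proposition 2.4.** *Let $u\colon X_0\to X$ be a map of modules that factors through a finitely presented module $M$ and has bound kernel. Then every bound submodule $K$ of $\operatorname{im}u$ is almost finitely generated. In particular, a bound submodule of a finitely presented module is finitely generated.*

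*Proof.* The module $K$ has countable dimension, so it is the union of a countable chain of finitely generated submodules $K_n$. Let $E_n$ be the injective hull of $(K/K_n)/(K/K_n)_f$. Choose sequences $0\to N_n\to F_n\to E_n\to0$ as in Lemma 2.3.

The natural map $K\to\bigoplus E_n$ defines a class in $\operatorname{Ext}^1(K,\bigoplus N_n)$. By Proposition 2.1, this class extends to $X$. Since $M$ is perfect, all but finitely many components vanish on $M$, and hence on $X_0$. They then vanish on $\operatorname{im}u$, because $\operatorname{Hom}(\ker u,N_n)=0$. So they vanish on $K$.

Thus, for large $n$, the map $K\to E_n$ lifts to $F_n$. It is zero because $K$ is bound, so $K/K_n$ is locally finite. The last assertion follows by taking $u=\operatorname{id}_M$ and applying Lemma 2.2 to $M/K_n$. ∎

**Lemma 2.5.** *Suppose that $N$ has no finite submodule and no finite quotient. Let $M$ be a perfect complex and $Z$ any complex. Every composite $H^0M\to N\to H^0Z$ is induced by a morphism $M\to Z$.*

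*Proof.* By Proposition 2.1, the first map is induced by a morphism $M\to N$. The obstruction to lifting to $\tau_{\le0}Z$ is a composite $M\to N\to Z'$, where $Z'=(\tau_{\le-1}Z)[1]$ lies in degrees $\le-2$.

As $N$ has flat dimension at most one,
$$\operatorname{Hom}(N,Z'^{**})=H^0(Z'^*\otimes^{\mathrm L}_AN)^*=0.$$
As $M$ is perfect, $\operatorname{Hom}(M,Z')\to\operatorname{Hom}(M,Z'^{**})$ is injective. So the obstruction vanishes. ∎

## 3. Displacements

Let $\sigma$ be a $k[[t]]$-algebra automorphism of $A[[t]]$ that is the identity modulo $t$. For an $A[[t]]$-module $W$, write $W_\sigma$ for the $A$-module on which $a$ acts as $\sigma(a)$.

**Definition 3.1.** The automorphism $\sigma$ is a *displacement* if, for every finite module $V$, the $A$-module $V((t))_\sigma$ has no finite submodule and no finite quotient.

For $N=V((t))_\sigma$, the condition says that each ideal $\mathfrak b$ of finite codimension satisfies $\mathfrak bN=N$ and annihilates no nonzero vector. Duality over $k((t))$ exchanges these two properties. So the definition is the same for left and right modules.

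**Proposition 3.2.** *Under the hypotheses of Theorem 1.2, $A$ has a displacement.*

*Proof.* Let $S$ be a finite simple module with annihilator $\mathfrak m$, so that $A/\mathfrak m=\operatorname{End}_kS$. We first find a derivation of $A$ that does not preserve $\mathfrak m$.

As $S$ is not rigid, there is a non-inner derivation $\delta\colon A\to\operatorname{End}_kS$. Derivations of a matrix algebra are inner, so $\delta|_{\mathfrak m}\ne0$. This restriction is a bimodule map, hence surjective. Choose $a$ with $\operatorname{tr}\delta(a)\ne0$.

The formula $m\otimes b\mapsto\operatorname{tr}(m\delta(b))$ defines a functional on $HH_1(A,\operatorname{End}_kS)$. It is nonzero on the cycle $1\otimes a$, which comes from $HH_1(A,A)$. By duality, the map $HH^1(A,A)\to HH^1(A,\operatorname{End}_kS)$ is nonzero. A derivation with nonzero image cannot preserve $\mathfrak m$.

The derivations of $A$ are spanned by a sequence $\partial_1,\partial_2,\dots$. Put
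$$\sigma=\cdots\exp(t^3\partial_3)\exp(t^2\partial_2)\exp(t\partial_1).$$
For each $S$, consider the first $\partial_i$ that does not preserve $\mathfrak m$. Reducing modulo $t^{i+1}$ shows that $\sigma(\mathfrak m)\not\subseteq\mathfrak m[[t]]$.

By Nakayama's lemma, $S((t))_\sigma$ is simple over $A\otimes k((t))$. If it had a finite submodule or quotient, it would therefore be killed by a maximal ideal $\mathfrak m'$ of finite codimension. Reduction modulo $t$ gives $\mathfrak m'=\mathfrak m$, so that $\sigma(\mathfrak m)\subseteq\mathfrak m[[t]]$, a contradiction. General finite modules follow by extensions. ∎

From now through Section 6, fix a displacement $\sigma$. For finite modules put
$$\chi(V',V)=\sum_i(-1)^i\dim_k\operatorname{Ext}^i(V',V).$$
This form is symmetric by (CY2). For non-isomorphic simple modules, $\chi(S,S')=-\dim_k\operatorname{Ext}^1(S,S')$.

The complex $\operatorname{RHom}(V',V[[t]]_\sigma)$ is perfect over $k[[t]]$, and its generic fiber lies in degree one. Comparing its two fibers gives
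$$\dim_{k((t))}\operatorname{Ext}^1(V',V((t))_\sigma)=-\chi(V',V).\tag{3}$$
In particular, $\chi\le0$ on all pairs of finite modules.

We also use the exact functor
$$M^\flat=\bigl(M((t))/M[[t]]\bigr)_{\sigma^{-1}}.$$
The module $M^\flat$ has an exhaustive ascending filtration with all quotients $M$. There is an exact sequence $0\to M\to M^\flat\xrightarrow{t}M^\flat\to0$. All these constructions are applied to complexes termwise.

**Lemma 3.3.** *If $V$ is finite and $\operatorname{Hom}(M,V((t))_\sigma)=0$, then $\operatorname{Ext}^2(V,M^\flat)=0$.*

*Proof.* By (CY2) it suffices to show that every map $\psi\colon M^\flat\to V$ is zero. Define
$$\Psi\colon M[[t]]\to V[[t]],\qquad\Psi(m)=\sum_{n\ge0}\psi(t^{-n-1}m)\,t^n.$$
This map is $k[[t]]$-linear. It satisfies $\Psi(\sigma^{-1}(a)m)=a\Psi(m)$ for $a\in A$, and hence for $a\in A[[t]]$. So it restricts to an $A$-linear map $M\to V[[t]]_\sigma$. That map is zero, and therefore so is $\psi$. ∎

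## 4. Acyclic projectives

We regard $\mathrm D(A)$ as a stable ∞-category. Fix a smashing subcategory $\mathcal S$, with localization triangle $\Gamma\to\operatorname{id}\to L$. Objects of $\mathcal S$ are called *acyclic*, and objects in the image of $L$ are called *local*. Local objects are closed under limits and colimits.

We have $L=B\otimes^{\mathrm L}_A-$ for a morphism $A\to B$ of complexes of bimodules [NS]. The subcategory $\mathcal S$ is generated by $\Gamma A$. Let $\mathcal S_0\subseteq\mathcal S$ be generated by the perfect acyclic complexes. Write $HX=\bigoplus_iH^iX$.

**Lemma 4.1.**

1. *A map from a perfect complex $P$ to an acyclic $X$ factors as $P\to X_0\to M\to X$, with $X_0$ acyclic and $M$ perfect.*
2. *If $X$ is acyclic and $Y$ is local, then $\operatorname{Ext}^1(H^iX,H^jY)=0$ for all $i,j$.*
3. *There is a natural map $d_X\colon\operatorname{Tor}_2(HB,HX)\to HB\otimes_AHX$. A complex $X$ is acyclic if and only if $\operatorname{Tor}_1(HB,HX)=0$ and $d_X$ is bijective.*
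4. *If a map $X'\to X$ of acyclic complexes factors through a perfect complex and has cone in $\mathcal S_0$, then $X\in\mathcal S_0$.*

*Proof.* For (1), write $X$ as a filtered colimit of perfect complexes $M_j$. Then $X=\operatorname{colim}\Gamma M_j$.

Parts (2) and (3) follow from the universal coefficient and Künneth spectral sequences. By (CY1), these come from finite filtrations and have three columns.

In (4), $X$ is compact in $\mathrm D(A)/\mathcal S_0$. By the localization theorem [N2, Theorem 2.1], $X\oplus X[1]$ is isomorphic there to a perfect complex. That complex is acyclic, so it lies in $\mathcal S_0$. ∎

If $Y$ is local, then so is $Y[[t]]_\sigma$, being a homotopy limit of finite extensions of copies of $Y$. Inverting $t$ shows that $Y((t))_\sigma$ is local.

Call an ideal $\mathfrak d$ *invariant* if $\sigma(\mathfrak d)\subseteq\mathfrak d[[t]]$.

**Lemma 4.2.** *If $\mathfrak d$ is invariant, every locally finite flat $A/\mathfrak d$-module $G$ is zero.*

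*Proof.* The inclusion of a finite submodule $V$ factors as $V\to(A/\mathfrak d)^n\to G$. The second map has a finite image $G_0$, and it lifts to the $A/\mathfrak d$-module $G_0[[t]]_\sigma$. That module has no finite submodule, so $V=0$. ∎

Let $\mathfrak a$ be the kernel of $A\to H^0B$. It annihilates the cohomology of every local object. Applying this to $B[[t]]_\sigma$ shows that $\mathfrak a$ is invariant.

**Proposition 4.3.** *The ideal $\mathfrak a$ is idempotent and is a filtered union of finitely generated acyclic projective modules. If $X$ is acyclic and $F$ is flat, every map $H^0X\to F$ has image in $\mathfrak aF$. The algebra $A/\mathfrak a$ is 2-Calabi–Yau and has a displacement.*

*Proof.* Let $\mathfrak c$ be the sum of the images of all maps $\phi\colon H^0X\to A$ with $X$ acyclic. It is a two-sided ideal. It contains $\mathfrak a$, which is the image of $H^0\Gamma A$. Each $\phi$ gives $A$-linear maps
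$$\sigma\circ\phi\colon H^0\bigl((X[t]/t^n)_{\sigma^{-1}}\bigr)\to A[t]/t^n\cong A^n,$$
and the complexes on the left are acyclic. Hence $\mathfrak c$ is invariant. We prove the assertions for $\mathfrak c$ and show that $\mathfrak c=\mathfrak a$. Put $\bar A=A/\mathfrak c$.

*Step 1: $\mathfrak c$ is flat and idempotent.* A map from a finitely presented module to a flat module $F$ factors through a free module. With Lemma 4.1(1), this shows that every map $H^0X\to F$ has image in $\mathfrak cF$.

Let $\mathfrak c'$ be the preimage in $A$ of $\bar A_f$. It is flat by (CY3), so the preceding observation gives $\mathfrak c=\mathfrak c\mathfrak c'$. Then $\mathfrak c'/\mathfrak c=\bar A\otimes_A\mathfrak c'$ is locally finite and flat over $\bar A$. It vanishes by Lemma 4.2. Thus $\mathfrak c$ is flat and $\mathfrak c^2=\mathfrak c$.

It follows that $\bar A\otimes^{\mathrm L}_A\bar A\simeq\bar A$. Base change along $A^e\to\bar A^e$ now shows that $\bar A$ is 2-Calabi–Yau, and $\sigma$ induces a displacement of it. In particular, $\bar A$ has no finite right submodule. By (CY3), $\operatorname{Tor}^A_1(\bar A,-)$ vanishes on submodules of free modules.

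*Step 2: $\mathfrak c$ is a filtered union of finitely generated projectives $P$ with $P=\mathfrak cP$.* Let $\mathfrak b\subseteq\mathfrak c$ be a finitely generated left ideal. Let $P/\mathfrak b$ be the largest bound submodule of $\mathfrak c/\mathfrak b$. By Proposition 2.4, $P$ is finitely generated. The module $\mathfrak c/P$ has no nonzero bound submodule. Hence $(A/P)_f=0$, so $P$ is flat and therefore projective.

Let $M\subseteq\mathfrak c/P$ be finitely generated. It is finitely presented by coherence. Let $u\colon M\to A^n$ be given by generators of $\operatorname{Hom}(M,A)$. Then
$$\operatorname{Hom}(\ker u,A)\hookrightarrow\operatorname{Ext}^1(\operatorname{im}u,A)=\operatorname{Ext}^2(\operatorname{coker}u,A).$$
The left side is finite by Lemma 2.2. It also embeds in a free right module, so it is zero. Thus the finitely presented module $\ker u$ is bound, and hence zero.

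So $M$ embeds in a free module. Passing to the union gives $\operatorname{Tor}_1(\bar A,\mathfrak c/P)=0$. Therefore $P/\mathfrak cP\subseteq\mathfrak c/\mathfrak c^2=0$.

*Step 3: these projectives are acyclic.* As $P=\mathfrak cP$, there is a surjection $H^0X\to P$ with $X$ acyclic. Choose a section, and factor it as $P\to X_0\to M\to X$ by Lemma 4.1(1).

Let $\psi\colon P\to A$. The obstruction to realizing $H^0M\to P\xrightarrow{\psi}A$ by a morphism $M\to A$ is linear in $\psi$. It lies in the finite-dimensional space $\operatorname{Ext}^2(H^1M,A)$. When it vanishes, $\psi$ factors through $X_0$, so $\psi(P)\subseteq\mathfrak a$.

Thus the projective right $A/\mathfrak a$-module $\operatorname{Hom}(P,A/\mathfrak a)$ is finite. It is zero by Lemma 4.2, so $P=\mathfrak aP$. It follows that $P\subseteq\mathfrak a$ and that $P$ has no maps to local objects. Hence $P$ is acyclic and $\mathfrak c=\mathfrak a$. ∎

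**Corollary 4.4.** *To prove that $\mathcal S=\mathcal S_0$ for all $A$, $\sigma$ and $\mathcal S$, it suffices to do so when all acyclic complexes have bound cohomology.*

*Proof.* The kernel of the localization $\mathrm D(A)\to\mathrm D(A/\mathfrak a)$ is generated by $\mathfrak a$, and hence by perfect acyclic modules.

The functor $L$ restricts to a smashing localization of $\mathrm D(A/\mathfrak a)$, for which $A/\mathfrak a\to H^0B$ is injective. By Proposition 4.3 applied to $A/\mathfrak a$, its acyclic complexes have bound cohomology.

Suppose that they are generated by perfect complexes $W$. Each $W\oplus W[1]$ lifts to a perfect complex over $A$ by [N2]. These lifts and the acyclic projectives generate $\mathcal S$. ∎

## 5. The t-structure

Let $\Omega$ be the set of simple subquotients of the modules $(HY)_f$ with $Y$ local. Let $\Theta$ be the corresponding set for acyclic complexes.

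**Lemma 5.1.** *Let $Y$ be local, let $V\subseteq H^0Y$ be finite, and put $N=V((t))_\sigma$. For every acyclic $X$,*
$$\operatorname{Hom}(HX,N)=0\quad\text{and}\quad\operatorname{Hom}(X,N[1])=\operatorname{Ext}^1(H^0X,N).$$

*Proof.* Let $\phi\colon H^0X\to N$ and $x\in H^0X$. Choose $X_0\to M\to X$ as in Lemma 4.1(1), so that $x$ comes from $H^0X_0$. By Lemma 2.5, there is a morphism $M\to Y((t))_\sigma$ inducing $\phi$ on $H^0M$. Its restriction to $X_0$ is zero, because the target is local. So $\phi(x)=0$.

Shifting $X$ gives the first assertion. The second follows because $N$ has injective dimension at most one. ∎

**Lemma 5.2.** *If $S\in\Theta$, $S'\in\Omega$ and $\chi(S,S')<0$, then $S\in\Omega$.*

*Proof.* Choose finite modules $V'\subseteq H^0X$ and $V\subseteq H^0Y$ having $S$ and $S'$ as composition factors, with $X$ acyclic and $Y$ local. Put $N=V((t))_\sigma$.

Every class in $\operatorname{Ext}^1(V',N)$ extends to $H^0X$. By Lemma 4.1(2), it therefore vanishes in $\operatorname{Ext}^1(V',(H^0Y)((t))_\sigma)$. So it is the boundary of a map
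$$u\colon V'\to(H^0Y/V)((t))_\sigma.$$

Let $V''$ be the intersection of the kernels of all such maps. The restriction $\operatorname{Ext}^1(V',N)\to\operatorname{Ext}^1(V'',N)$ is both surjective and zero. By (3), $\chi(V'',V)=0$. So $S$ does not occur in $V''$, and it must occur in some $\operatorname{im}u$.

The $t$-adic filtration on $\operatorname{im}u$ has quotients that embed in $H^0Y/V$. Hence $S\in\Omega$. ∎

The next proposition is the main step. A nonzero map would produce morphisms of unbounded rank, all factoring through one perfect complex.

**Proposition 5.3.** *Let $X$ and $X'$ be acyclic. Let $V'\subseteq H^0X'$ be finite, with all composition factors in $\Omega$. Then $\operatorname{Hom}(H^0X,V'((t))_\sigma)=0$.*

*Proof.* Call $S\in\Omega$ *null* if $\chi(S,S')=0$ for all $S'\in\Omega$. A null $S$ has no extensions with other members of $\Omega$. So its primary part splits off from any finite module with factors in $\Omega$. In particular, $S$ embeds in the cohomology of a local object. Lemma 5.1 then disposes of the $S$-primary summand of $V'$.

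We may therefore assume that no factor of $V'$ is null. Taking a direct sum, we find a local $Y$ and a finite $V\subseteq H^0Y$ with $\chi(S,V)<0$ for every factor $S$ of $V'$. Put $N=V((t))_\sigma$.

Suppose that $\phi\colon H^0X\to V'((t))_\sigma$ is nonzero. Choose $X_0\to M\to X$ as in Lemma 4.1(1), so that the image $J$ of $H^0X_0$ under $\phi$ is nonzero. As $\sigma$ is a displacement, $J$ is not finite. As $H^0M$ is finitely generated, $J\subseteq t^{-m}V'[[t]]$ for some $m$.

Lemma 2.5 gives a morphism $M\to X'((t))_\sigma$ inducing $\phi$. Consider the composites
$$f_n\colon X_0\to M\to X'_n:=\bigl(X'((t))/t^nX'[[t]]\bigr)_\sigma.$$
Each $X'_n$ is acyclic, being a union of finite extensions of copies of $X'$. The image $J_n$ of $H^0f_n$ is the reduction of $J$ modulo $t^n$. It is finite, its factors occur in $V'$, and its length tends to infinity with $n$.

By Lemma 5.1, the map induced by $f_n$ on $\operatorname{Hom}(-,N[1])$ is
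$$\operatorname{Ext}^1(H^0X'_n,N)\to\operatorname{Ext}^1(J_n,N)\to\operatorname{Ext}^1(H^0X_0,N).$$
The first arrow is surjective by Proposition 2.1. The second is injective: $\ker H^0f_n$ is a quotient of $H^{-1}\operatorname{cone}(f_n)$, so it has no maps to $N$ by Lemma 5.1.

The composite factors through $\operatorname{Hom}(M,N[1])$. Using (3), we obtain
$$\operatorname{length}J_n\le-\chi(J_n,V)\le\dim_{k((t))}\operatorname{Hom}(M,N[1]).$$
The right side is finite and independent of $n$. This is a contradiction. ∎

Let $\mathcal T^+$ and $\mathcal T^-$ consist of the locally finite modules with factors in $\Theta\setminus\Omega$ and in $\Theta\cap\Omega$, respectively. Write $M^\pm$ for the largest submodule of $M$ in $\mathcal T^\pm$.

By Lemma 5.2 and the compactness of finite modules, all $\operatorname{Ext}$ groups between $\mathcal T^+$ and $\mathcal T^-$ vanish, in both directions. So, for acyclic $X$,
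$$(H^iX)_f=(H^iX)^+\oplus(H^iX)^-.$$

Tilt the standard t-structure at the torsion class $\mathcal T^+$ [HRS]. The new truncation $\tau^+_{\le0}X\to X$ has cohomology $H^iX$ in degrees $i\le0$, the module $(H^1X)^+$ in degree one, and zero above. The heart $\mathcal H$ consists of the complexes in degrees $0$ and $1$ with $(H^0)^+=0$ and $H^1\in\mathcal T^+$. These truncations commute with filtered colimits. They preserve perfect complexes by Lemma 2.2.

**Theorem 5.4.** *If $X$ is acyclic, then so is $\tau^+_{\le0}X$.*

*Proof.* The filtration of $M^\flat$ shows that $(M^\flat)^+=(M^+)^\flat$. Hence $\tau^+_{\le0}X$ is the fiber of $t$ acting on $\tau^+_{\le0}(X^\flat)$. It therefore suffices to treat the acyclic complex $X^\flat$.

Replace $X$ by $X^\flat$. By Proposition 5.3 and Lemma 3.3, every finite $V\subseteq(H^1X)^-$ now satisfies $\operatorname{Ext}^2(V,H^0X)=0$. So its inclusion is induced by a morphism $V[-1]\to X$.

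Put $X'=\tau^+_{\le0}X$ and $C=HB$. We check the criterion of Lemma 4.1(3) for $X'$.

The complex $B^*$ is local, since $\operatorname{RHom}(-,B^*)=(B\otimes^{\mathrm L}_A-)^*$. So objects of $\mathcal T^+$ have no maps to its cohomology. Hence $C\otimes_A(H^1X)^+=0$.

By (CY3), $\operatorname{Tor}_1(C,(H^1X)_f)$ embeds in $\operatorname{Tor}_1(C,H^1X)=0$. Since $(H^1X)^+$ is a summand of $(H^1X)_f$, we get $\operatorname{Tor}_1(C,HX')=0$.

There are decompositions
$$\operatorname{Tor}_2(C,HX)=\operatorname{Tor}_2(C,HX')\oplus U,\qquad C\otimes HX=(C\otimes HX')\oplus(C\otimes H^{\ge1}X).$$
By (CY3), $U$ is spanned by the images of $\operatorname{Tor}_2(C,V)$, where $V$ is a finite submodule of $(H^1X)^-$ or of some $H^iX$ with $i\ge2$.

Each such inclusion is induced on $H^i$ by a morphism $Z\to X$ with $Z$ in degrees $\ge1$. For $i=1$, take $Z=V[-1]$. For $i\ge2$, take a projective presentation of $V$ placed in degrees $i-1$ and $i$.

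By naturality, $d_X(U)\subseteq C\otimes H^{\ge1}X$. Thus $d_{X'}$ is a direct summand of the bijection $d_X$, and is itself bijective. ∎

## 6. The telescope conjecture

**Theorem 6.1.** *Let $A$ be a finitely generated 2-Calabi–Yau algebra over a field. If $A$ has a displacement, then the telescope conjecture holds for $\mathrm D(A)$.*

*Proof.* By Corollary 4.4, we may assume that acyclic complexes have bound cohomology. By Theorem 5.4, $\mathcal X=\mathcal S\cap\mathcal H$ is closed in $\mathcal H$ under kernels, cokernels and filtered colimits.

The complex $\tau^+_{\le-1}\Gamma A$ is acyclic and has no maps to $A\in\mathcal H$. So its map to $\Gamma A$ is zero, and it vanishes. Thus $\Gamma A$ is bounded below, and it lies in the localizing subcategory generated by $\mathcal X$. It suffices to prove that $\mathcal X\subseteq\mathcal S_0$.

Call a morphism in $\mathcal X$ *compact* if it factors through a perfect object of $\mathcal H$. Call its image *small*. Every $X\in\mathcal X$ is a filtered colimit of perfect objects $M_j\in\mathcal H$. For any such presentation,
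$$X=\operatorname{colim}X_j,\qquad X_j=H^0_{\mathcal H}(\Gamma M_j)\in\mathcal X,\tag{4}$$
and $X_j\to X$ factors through $M_j$. So $X$ is a filtered union of small subobjects. We show that small objects lie in $\mathcal S_0$.

*Step 1: objects with locally finite cohomology.* Suppose that $X\in\mathcal X$ has locally finite cohomology. Then $X=T^-\oplus T^+[-1]$ with $T^\pm\in\mathcal T^\pm$. In (4), take $M_j=V^-\oplus V^+[-1]$, where $V^\pm\subseteq T^\pm$ are finite.

The image of $X_j$ in $X$ belongs to $\mathcal X$ and is a subobject of $M_j$. It has locally finite cohomology, so it too has the form $J^-\oplus J^+[-1]$. Its inclusion in $M_j$ is diagonal, so $J^\pm\subseteq V^\pm$. Hence this image is perfect, and $X\in\mathcal S_0$.

*Step 2: subobjects of small objects.* Let $f$ be a compact morphism with image $J$, and let $K\subseteq J$ belong to $\mathcal X$. We claim that $H^0K$ is almost finitely generated.

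The functor $H^0$ is left exact on $\mathcal H$, and exact modulo locally finite modules. So the map $u=H^0f$ has the bound kernel $H^0(\ker f)$. The submodule $H^0K\cap\operatorname{im}u$ has locally finite quotient in the bound module $H^0K$, so it is bound. Proposition 2.4 proves the claim.

*Step 3: small objects.* Call a morphism in $\mathcal X$ *almost onto* if its cokernel has locally finite cohomology. Let $J$ be small.

By Step 2 and (4), there is an almost onto compact morphism $X_1\to M_1\to J$. The object $X_1$ is a filtered union of small subobjects. One of them, say $J_1$, still maps almost onto $J$.

Let $K=\ker(J_1\to J)$. By Step 2 and (4) again, there is an almost onto compact morphism $X_2\to M_2\to K$. Put $J_2=\operatorname{coker}(X_2\to J_1)$.

The map $J_2\to J$ factors through the perfect object $\operatorname{coker}(M_2\to M_1)$. Its kernel and cokernel have locally finite cohomology, so they lie in $\mathcal S_0$ by Step 1. Lemma 4.1(4) gives $J\in\mathcal S_0$. ∎

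Theorem 1.2 follows by Proposition 3.2. The next statement contains Theorem 1.3.

**Corollary 6.2.** *For $A$ as in Theorem 6.1, intersection with $\operatorname{Perf}(A)$ is a bijection from smashing subcategories of $\mathrm D(A)$ to thick subcategories of $\operatorname{Perf}(A)$. Every thick subcategory is closed under truncation for the tilt at some set of finite simple modules.*

*Proof.* A thick subcategory of $\operatorname{Perf}(A)$ consists of exactly the perfect objects in the smashing subcategory it generates [N2]. Now apply Theorems 6.1 and 5.4. ∎

**Example 6.3.** Let $Q$ be a connected non-Dynkin quiver. The deformed preprojective algebra $\Pi^\lambda(Q)$ is 2-Calabi–Yau. The dimension vector of a rigid finite simple module is a real root $\alpha$ with $\lambda\cdot\alpha=0$. Both facts are stated in [CK, §1]. So over $\mathbb C$ the telescope conjecture holds whenever no real root is orthogonal to $\lambda$. If every vertex has a loop, there are no real roots and $\lambda$ is arbitrary.

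## 7. Surface groups

Let $\Sigma$ be a closed orientable surface of genus $g\ge1$, with fundamental group $\pi$. For a commutative ring $R$ and a unit $q\in R$, put
$$\Lambda_R=R\langle a_1^{\pm1},b_1^{\pm1},\dots,a_g^{\pm1},b_g^{\pm1}\rangle\Big/\Bigl(\prod_ia_ib_ia_i^{-1}b_i^{-1}-q\Bigr).$$
This is the group ring twisted by $q\in H^2(\pi,R^\times)$. It is free over $R$, and $q=1$ gives $R[\pi]$.

**Proposition 7.1.** *The telescope conjecture holds for $\mathrm D(\Lambda_k)$ for every field $k$.*

*Proof.* The bimodule $\Lambda_k$ is induced from the trivial representation of $\pi$ along the flat diagonal map $k[\pi]\to\Lambda_k^e$. So Poincaré duality for $\pi$ makes $\Lambda_k$ a 2-Calabi–Yau algebra.

Let $\sigma$ multiply $a_1$ by $1+t$ and fix the other generators. For $V$ finite, all eigenvalues of $a_1$ on $V((t))_\sigma$ are transcendental over $k$. Thus $p(a_1)$ acts invertibly for every nonzero $p\in k[x]$. Every finite module is killed by some such $p(a_1)$, so $\sigma$ is a displacement. Apply Theorem 6.1. ∎

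The same proof applies in characteristic zero to a cocompact Fuchsian group of positive genus. Such a group satisfies Poincaré duality over $k$ and surjects onto $\mathbb Z$.

To pass to rings, we compare a smashing subcategory with its fibers. At regular points, a comparison of this kind is due to Antieau and Stevenson [AS, §6].

**Theorem 7.2.** *The telescope conjecture holds for $\mathrm D(\Lambda_R)$ for every commutative noetherian ring $R$ and every $q\in R^\times$.*

*Proof.* All tensor products here are derived. Define $\mathcal S$, $\mathcal S_0$ and $\Gamma$ as before. The proof of Lemma 4.1(4) is valid over any ring. Localizing subcategories are stable under the action of $\mathrm D(R)$, so the smashing localization is $\mathrm D(R)$-linear.

Suppose that $\mathcal S\ne\mathcal S_0$. The residue fields generate $\mathrm D(R)$ [N1]. So we can choose a prime $\mathfrak p$ maximal among those with $\mathcal S\otimes_R\kappa(\mathfrak p)\not\subseteq\mathcal S_0$. Put $\kappa=\kappa(\mathfrak p)$.

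By base change, the complexes over $\Lambda_\kappa$ whose restriction lies in $\mathcal S$ form a smashing subcategory. Proposition 7.1 gives a perfect complex $W_0$ over $\Lambda_\kappa$ whose restriction lies in $\mathcal S$ but not in $\mathcal S_0$.

Write the completion $R'$ of $R_{\mathfrak p}$ as a quotient of a regular local ring $C$, and lift $q$ to $C$. Then $W_0$ is perfect over $\Lambda_C$, so $W=R'\otimes_CW_0$ is perfect over $\Lambda_{R'}$.

The complexes $W$ and $W_0$ generate the same localizing subcategory. Indeed, the finite Postnikov filtration of $R'\otimes_C\kappa$ builds $W$ from $W_0$. Conversely, $W_0$ is the realization of its bar resolution for $C\to R'$. The terms of that resolution are obtained by tensoring $W$ with complexes of $C$-modules.

Let $\mathrm{Kos}$ be the Koszul complex on generators of $\mathfrak p$. Being perfect and $\mathfrak p$-torsion, $W$ lies in the thick subcategory generated by
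$$\Lambda_{R'}\otimes_R\mathrm{Kos}\simeq\Lambda_{R_{\mathfrak p}}\otimes_R\mathrm{Kos}.$$
So $W$ is perfect over $\Lambda_{R_{\mathfrak p}}$. By [N2], $W\oplus W[1]$ lifts to a perfect complex $\widetilde W$ over $\Lambda_R$. Put $P=\widetilde W\otimes_R\mathrm{Kos}$. Then $P_{\mathfrak p}$ generates the same localizing subcategory as $W$. Hence it lies in $\mathcal S$ but not in $\mathcal S_0$.

For $s\notin\mathfrak p$, the cone of $s$ on $\Gamma P$ is acyclic and supported at primes strictly containing $\mathfrak p$. By maximality, it lies in $\mathcal S_0$. Therefore the map
$$\Gamma P\to(\Gamma P)_{\mathfrak p}=\Gamma(P_{\mathfrak p})=P_{\mathfrak p}$$
has cone in $\mathcal S_0$. It factors through $P$. Lemma 4.1(4) gives $P_{\mathfrak p}\in\mathcal S_0$, a contradiction. ∎

Antieau's principle [A, Theorem 5.1] concerns a stack of linear categories on a quasi-compact and quasi-separated scheme. It says that the linear telescope conjecture holds for the global sections if it holds on some étale cover. This gives an analogue for surface groups of his results on finite groups.

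**Corollary 7.3.** *Let $X$ be a noetherian scheme and $\alpha\in\operatorname{Br}'(X)$. In the category of local systems on $\Sigma$ with values in $\mathrm D_{\mathrm{qc}}(X,\alpha)$, every smashing subcategory stable under $\mathrm D_{\mathrm{qc}}(X)$ is generated by compact objects.*

*Proof.* These categories form a stack on $X$. Its value on an affine étale cover $\operatorname{Spec}R\to X$ trivializing $\alpha$ is $\mathrm D(R[\pi])$. Apply Theorem 7.2 and the principle just stated. ∎

**Example 7.4.** The tilt in Corollary 6.2 can be necessary. Let $g\ge2$, $A=\mathbb C[\pi]$, $G=\langle a_1,b_1\rangle$ and $F=\mathbb C[\pi/G]$. The group $G$ is free of rank two, and $G\cap\gamma G\gamma^{-1}$ is cyclic for $\gamma\notin G$. Hence $\operatorname{End}(F)=\mathbb C$.

Take a character $V$ of $\pi$ that is nontrivial on $G$. Then $\operatorname{Hom}(F,V)=0$ and $\operatorname{Ext}^1(F,V)=H^1(G,V)\ne0$. A nonsplit extension $0\to V\to W\to F\to0$ has $\operatorname{End}(W)=\mathbb C$.

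The cohomology modules of objects of $\operatorname{thick}(W)$ are therefore iterated extensions of $W$, so $V\notin\operatorname{thick}(W)$. Dually, the thick subcategory generated by $\operatorname{RHom}(W,A)$ does not contain its second cohomology module $V^*$.

A displacement cannot move a rigid module, so the method leaves the first question below open. The second asks for its projective counterpart.

**Question 7.5.** Does the telescope conjecture hold for every finitely generated 2-Calabi–Yau algebra, in particular for the preprojective algebras of non-Dynkin quivers without loops?

**Question 7.6.** Does Conjecture 1.1 hold for $\mathrm D_{\mathrm{qc}}(X)$ when $X$ is an abelian surface or a K3 surface?
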